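\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cT}{\mathcal T}
\newcommand{\uent}{\overline{\mathrm{ent}}}
\newcommand{\lent}{\underline{\mathrm{ent}}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\title{Universality of finite rank systems for slow entropy}
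\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Slow entropy compares the number of distinguishable orbit segments of a system with a prescribed scale. Banerjee, Kunde and Wei showed that a rank two system can have infinite lower slow entropy in any subexponential scale. We prove that having rank $r\ge2$ places no restriction on slow entropy: for every zero entropy transformation and every scale, some weakly mixing transformation of rank exactly $r$ has the same lower and the same upper slow entropy. It can be taken rigid if the given transformation is rigid. In particular, every pair $0\le u\le v\le\infty$ occurs as the lower and upper polynomial slow entropy of a rigid system of rank $r$.
\end{abstract}

\section{Introduction}
Measure-theoretic entropy records the exponential growth rate of the number $S_\cP(T,n,\eps)$ of Hamming balls needed to cover most $\cP$-names of length $n$. To distinguish transformations of entropy zero, Katok and Thouvenot \cite{KT} and Ferenczi \cite{Fe} compared these numbers with slower scales $a_n(t)$. This leads to the lower and upper \emph{slow entropies} $\lent_{a_n(t)}(T)$ and $\uent_{a_n(t)}(T)$, see Section \ref{sec:slow} and the survey \cite{KKW}. Zero entropy systems show a wide variety of growth rates, see for instance \cite{Adams}, \cite{CK} and \cite[Theorem 3.14]{VVZ}. It is natural to ask how much of this variety survives in smaller classes.

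Rank one is a real restriction: by results of Ferenczi \cite[Proposition 5]{Fe} and Kanigowski \cite[Proposition 1.3]{Ka}, it forces $\lent_{n^t}(T)\le1$. Question 6.2.1 of \cite{KKW} concerns the slow entropy of systems of finite rank. Banerjee, Kunde and Wei \cite[Theorem 1.1]{BKW} proved that no upper bound persists: for each subexponential scale there is an ergodic rank two system whose lower slow entropy is infinite. Their theorem is a lower estimate and leaves open which finite values, and which pairs of lower and upper values, are possible. We show that the only constraint is the classical one, that finite rank implies zero entropy.

\begin{theorem}[Slow entropy of finite rank systems]\label{thm:main}
Let $T_0$ be an invertible measure-preserving transformation of zero entropy, not necessarily ergodic. For every scale $\{a_n(t)\}$ and every integer $r\ge2$ there is a weakly mixing transformation $T$ of rank exactly $r$ such that
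\[
\lent_{a_n(t)}(T)=\lent_{a_n(t)}(T_0)\qquad\text{and}\qquad\uent_{a_n(t)}(T)=\uent_{a_n(t)}(T_0).
\]
One $T$ can be chosen for any countable family of scales. If $T_0$ is rigid, then $T$ can be chosen rigid.
\end{theorem}

Recall that $T$ is \emph{rigid} if $T^{s_n}\to\mathrm{id}$ for some sequence $s_n\to\infty$. No regularity of the scale is assumed, and the rank one bound shows that $r\ge2$ is the full range. The theorem follows from a comparison of the covering numbers themselves.

\begin{theorem}\label{thm:cover}
Let $T_0$ and $r$ be as above and let $\omega(n)\to\infty$. There is a weakly mixing transformation $T$ of rank exactly $r$, rigid if $T_0$ is rigid, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item For every finite partition $\cQ$ and $\eps>0$ there are a finite partition $\cP$ and $\delta>0$ with $S_\cQ(T_0,n,\eps)\le2\,S_\cP(T,n,\delta)$ for all large $n$.
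\item For every finite partition $\cP$ and $\delta>0$ there are a finite partition $\cQ$ and $\eps>0$ with $S_\cP(T,n,\delta)\le\omega(n)\,S_\cQ(T_0,n,\eps)$ for all large $n$.
\end{enumerate}
\end{theorem}

The factor $\omega$ cannot be replaced by a constant in this statement, see Remark \ref{rem:sharp}.

Rigid transformations with infinite lower slow entropy in a given subexponential scale were constructed by Adams \cite[Theorem 3]{Adams} and in \cite{BKW}. Taking one of them as $T_0$ recovers \cite[Theorem 1.1]{BKW}, with rigidity and weak mixing added. In the polynomial scale, Theorems 1.2 and 1.3 of \cite{BKW} prescribe either the upper or the lower slow entropy of a rigid transformation, and it is asked there whether the two can have the same finite positive value. We prescribe both at once, in every finite rank $r\ge2$.

\begin{theorem}\label{thm:poly}
For all $0\le u\le v\le\infty$ and $r\ge2$ there is a rigid weakly mixing transformation $T$ of rank exactly $r$ with $\lent_{n^t}(T)=u$ and $\uent_{n^t}(T)=v$.
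\end{theorem}

From \cite{BKW} we take the idea of cutting and stacking towers of very different heights which exchange mass and take turns in producing complexity. The main new step is the choice of spacers. Spacers are inserted only rarely, so they must carry a slowed-down copy of a process generated by $T_0$, with the same Hamming covering numbers. An ordinary random block code is too costly for this, since the position within a block becomes visible and multiplies the covering numbers by a factor that may far exceed $\omega$. We therefore distinguish two cases according to the Fourier transform of long names. If it is sparse, we sample the names along a quasi-periodic set. If it is diffuse, we use a random code that commutes with cyclic shifts.

Several ingredients come from other subjects. Recovering spectrally sparse signals from few samples is the theme of \cite{CRT}. Random projections were combined with Kirszbraun's extension theorem by Johnson and Lindenstrauss \cite{JL}. The efficiency of random linear codes at high resolution is familiar from analog compression \cite{WV}. Weak mixing is obtained from a single spacer, as in Chacon's example \cite{Ch}.

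\paragraph{Plan of the rest of the paper:} Section \ref{sec:pre} contains definitions and elementary estimates. In Section \ref{sec:prob} we construct the slowed-down copies. In Section \ref{sec:rank} we build $T$ and prove Theorems \ref{thm:main} and \ref{thm:cover}. Section \ref{sec:poly} treats the polynomial scale. The ergodic properties and the rank of $T$ are verified in the Appendix.

\section{Definitions and Preliminaries}\label{sec:pre}
\subsection{Measure-theoretic slow entropy}\label{sec:slow}
All transformations are invertible and act on standard probability spaces. We write $d$ for the normalized Hamming distance between words of equal length. For a finite partition $\cP$, the distance between $\cP$-names of length $n$ is a pseudometric on the space, and $S_\cP(T,n,\eps)$ is the least number of open $\eps$-balls whose union has measure greater than $1-\eps$.

\begin{definition}[Katok--Thouvenot \cite{KT}]
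A \emph{scale} is a family $\{a_n(t)\}_{n\in\N,t>0}$ of positive sequences increasing to infinity which is nondecreasing in $t$. With $\sup\emptyset=0$, put
\[
\lent_{a_n(t)}(T)=\sup\Big\{t>0:\ \liminf_{n\to\infty}\frac{S_\cP(T,n,\eps)}{a_n(t)}>0\text{ for some $\cP$ and $\eps>0$}\Big\}.
\]
The same formula with $\limsup$ defines $\uent_{a_n(t)}(T)$.
\end{definition}

It is convenient to use covering in the mean. A \emph{process} is a probability measure $\nu$ on $\Sigma^\Z$, with $\Sigma$ finite, that is invariant under the left shift $\sigma$. The \emph{distortion} of a codebook $\cC\subset\Sigma^n$ is $\int d(x[0,n),\cC)\,d\nu(x)$. Let $N(\nu,n,\delta)$ be the least size of a codebook of distortion at most $\delta$, and put
\[
N^*(\nu,n,\delta)=\max_{1\le j\le n}N(\nu,j,\delta).
\]
For the process of $\cP$-names of $T$ we write $N_\cP(T,n,\delta)$. Two processes are \emph{$\tau$-close on length $n$} if their $n$-marginals can be coupled so as to agree with probability at least $1-\tau$. A \emph{gauge} is a nondecreasing unbounded sequence $\omega\ge1$.

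\begin{lemma}\label{lem:basic}
\begin{enumerate}[label=(\alph*)]
\item $N_\cP(T,n,2\eps)\le S_\cP(T,n,\eps)\le N_\cP(T,n,\eps^2/4)$ for $0<\eps<1$.
\item If the $n$-marginals of $\nu,\nu'$ have a coupling with $\E\,d\le\tau$, then $N(\nu',n,\delta+\tau)\le N(\nu,n,\delta)$. Letter-to-letter maps do not increase $N$.
\item If $\nu=\sum_ip_i\nu_i$ with $p_i>0$, then $N(\nu_i,n,\delta/p_i)\le N(\nu,n,\delta)\le\sum_jN(\nu_j,n,\delta)$.
\item If $n\le m$, then $N(\nu,n,2\delta)\le N(\nu,m,\delta)$ and $N(\nu,m,\delta+1-n/m)\le N(\nu,n,\delta)$.
\item $\log N^*(\nu,n,\delta)$ is subadditive in $n$, and is $o(n)$ if $\nu$ has zero entropy.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), the centers of a covering form a codebook. Conversely, apply Markov's inequality and recenter each ball of radius $\eps/2$ at a point of the space. Parts (b) and (c) are immediate. For (d), the $\lfloor m/n\rfloor$ consecutive blocks of length $n$ fill at least half of $[0,m)$, so on one of them the distortion is at most $2\delta$. The second inequality follows by extending codewords arbitrarily. For (e), concatenate codebooks. If the entropy is zero, Markov's inequality for the information function gives $e^{o(n)}$ words of total measure at least $1-\delta$.
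\end{proof}

By (a) and (b), in Theorem \ref{thm:cover} we may replace $S$ by $N$ and restrict attention to increasing generating sequences of partitions. Lower bounds will come from the next observation.

\begin{lemma}\label{lem:coupling}
Let $x$ have law $\nu$, let $\beta$ be an independent random variable, and suppose that the word $z(x,\beta)$ has the $j$-marginal of a process $\rho$ as its law. Assume that
\[
\E\,d(z(x,\beta),z(y,\beta))\le2\kappa\quad\Longrightarrow\quad\E\,d(x[0,n),y[0,n))\le\eps
\]
for every joint distribution of $(x,y,\beta)$ in which $(y,\beta)$ has the same law as $(x,\beta)$. Then $N(\nu,n,\eps)\le N(\rho,j,\kappa)$.
\end{lemma}
\begin{proof}
Let $c$ be the word nearest to $z(x,\beta)$ in an optimal codebook. Let $y$ be a conditionally independent copy of $x$ given $(\beta,c)$. The triangle inequality verifies the premise, so $\E\,d(x[0,n),y[0,n))\le\eps$. Fix a value of $\beta$ for which this holds conditionally, and for each $c$ choose the best value of $y[0,n)$. Since $x$ is independent of $\beta$, these words form a codebook for $\nu$ of distortion at most $\eps$.
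\end{proof}

\subsection{Finite rank systems}
A transformation has \emph{rank at most $r$} if every finite partition can be approximated arbitrarily well by a partition that is refined by the levels of $r$ disjoint Rokhlin towers together with the complement of their union. It has rank exactly $r$ if $r$ is the least such number. See \cite{FeRank} for background.

\subsection{Periodic approximation of processes}
For a word $w$, let $[w]$ be the uniform measure on the orbit of the periodic sequence $\cdots www\cdots$.

\begin{lemma}\label{lem:pieces}
If $w$ is a concatenation of $k$ words, each of period $q$, then $N([w],n,2\tau)\le q(k/\tau+1)$ for all $n$ and all $\tau>0$.
\end{lemma}
\begin{proof}
Divide the phases $s\in[0,|w|)$ into at most $k/\tau+1$ intervals of diameter at most $\tau|w|/k$, and divide each interval into residue classes modulo $q$. Replace $s$ by a fixed representative $s'$ of its class. The letters at $s+t$ and $s'+t$ agree unless one of the $k$ cuts per period separates them. For each $t$ this has probability at most $2\tau$.
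\end{proof}

\begin{lemma}\label{lem:close}
Let $\rho$ be a process on an alphabet $A$, $\omega$ a gauge, $\cD\subset(0,1)$ a finite set, $\tau>0$ and $n_0\in\N$. For arbitrarily large $H$ there is a convex combination $\tilde\rho$ of measures $[u]$, with $|u|=H$ and $\rho(u)>0$, which is $\tau$-close to $\rho$ on length $n_0$ and satisfies
\[
N(\tilde\rho,n,6\delta)\le\omega(n)N^*(\rho,n,\delta)\qquad(n\ge1,\ \delta\in\cD).
\]
\end{lemma}
\begin{proof}
Let $\delta_0=\min(\cD\cup\{1\})$ and $b_\delta(n)=\min\{N^*(\rho,n,\delta),n^3\}$. These functions are nondecreasing and their product grows at most polynomially. Hence there is $C$ such that, for arbitrarily large $H$,
\[
b_\delta(2H)\le C\,b_\delta(\lfloor\delta_0H\rfloor)\qquad(\delta\in\cD).
\]
Take such an $H\ge n_0/\tau$ and put $\rho^H=\sum_{|u|=H}\rho(u)[u]$. This process is $n/H$-close to $\rho$ on length $n$, so $N(\rho^H,n,2\delta)\le N(\rho,n,\delta)$ for $n\le\delta_0H$.

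An $H$-word of $\rho^H$ has the form $z[s,H)z[0,s)$, with $z$ of law $\rho$ and $s$ uniform. In terms of $y=z[s-H,s+H)$ it equals $y[H,2H-s)\,y[H-s,H)$. Replacing $y$ by a codeword, and then $s$ by a multiple of $\lceil\delta H\rceil$, gives
\[
N(\rho^H,H,3\delta)\le(1/\delta+1)N(\rho,2H,\delta).
\]

The distortions of the codebooks just found, and the probabilities of all $n_0$-words, are at most $|\cD|H+|A|^{n_0}$ linear functionals of the measure. By Carath\'eodory's theorem some convex combination $\tilde\rho$ of at most $|\cD|H+|A|^{n_0}+1$ of the measures $[u]$ gives them the same values as $\rho^H$. For large $H$ it is carried by at most $H^3$ sequences. The claim holds for $n\le\delta_0H$. For $n>\delta_0H$, use Lemma \ref{lem:basic}(d) if $n\le H$, and extend codewords periodically if $n>H$, to get
\[
N(\tilde\rho,n,6\delta)\le N(\tilde\rho,H,3\delta)\le\frac2{\delta_0}b_\delta(2H)\le\frac{2C}{\delta_0}N^*(\rho,n,\delta).
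\]
For large $H$ the constant is less than $\omega(n)$.
\end{proof}

\section{A probabilistic method}\label{sec:prob}
Identify the letters of $\Sigma$ with the standard basis of $\R^\Sigma$. A word $x\in\Sigma^m$ is then a function on $\Z/m\Z$. Functions on finite cyclic groups carry the normalized $\ell^2$ norm $\|\cdot\|$, so that
\[
\langle x,y\rangle=1-d(x,y),\qquad\|x-y\|^2=2d(x,y).
\]
Let $s_\gamma(x)$ be the distance from $x$ to the set of functions $\Z/m\Z\to\mathbb C^\Sigma$ with at most $\gamma m$ nonzero Fourier coefficients. For $x\in\Sigma^\Z$ write $s_{\gamma,m}(x)=s_\gamma(x[0,m))$.

\begin{definition}
A process $\nu$ is \emph{$\eps$-sparse} if there is $R\in\N$ such that for all $\gamma>0$ and $m_0$ there are $m_1,\dots,m_R\ge m_0$ with $\nu\{\min_is_{\gamma,m_i}\le\eps\}\ge1-\eps$. It is \emph{diffuse} if there is $c\in(0,1)$ such that $\nu\{s_{\gamma,m}\le c\}\to0$ as $(\gamma,m)\to(0,\infty)$.
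\end{definition}

\begin{lemma}\label{lem:dichotomy}
For $0<\eps<1$, every process $\nu$ is a convex combination of at most two processes, each of which is $\eps$-sparse or diffuse.
\end{lemma}
\begin{proof}
Put $\varphi_{\gamma,m}=\min\{1,\max\{0,2-2s_{\gamma,m}/\eps\}\}$. The function $s_\gamma$ is $1$-Lipschitz and invariant under cyclic shifts, so $|s_{\gamma,m}\circ\sigma-s_{\gamma,m}|\le\sqrt{2/m}$. Thus every weak limit point $w$ of $\varphi_{\gamma,m}$ in $L^2(\nu)$, as $(\gamma,m)\to(0,\infty)$, is invariant. Let $E$ be the essential union of the sets $\{w>0\}$. It is invariant, and $\int_{E^c}\varphi_{\gamma,m}\,d\nu\to0$ by weak compactness. So $\nu(\,\cdot\mid E^c)$, if defined, is diffuse with $c=\eps/2$.

Suppose $\nu'=\nu(\,\cdot\mid E)$ is defined. Choose limit points $w_1,\dots,w_q$ and $p>0$ with $\nu'\{\max_iw_i\le p\}\le\eps/2$. If $\nu'(B)>\eps$, then $\int_Bw_i\,d\nu'\ge\eps p/(2q)$ for some $i$. As $s_{\gamma,m}$ is nonincreasing in $\gamma$, for every $\gamma$ there are arbitrarily large $m$ with
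\[
\nu'(B\cap\{s_{\gamma,m}\le\eps\})\ge\eps p/(4q).
\]
Start with the whole space and remove such sets one after another. After at most $R=\lceil4q/(\eps p)\rceil$ steps the remainder has measure at most $\eps$.
\end{proof}

The following proposition is our main tool. One letter of $\rho$ represents $\ell$ units of time. It is essential that $A$, $\kappa$ and $\delta'$ do not depend on $\ell_0$.

\begin{proposition}\label{prop:code}
Let $0<\eps\le\frac1{100}$ and let $\nu$ be a zero entropy process which is $\eps$-sparse or diffuse. There are a finite alphabet $A$, a number $\kappa>0$ and a map $\delta\mapsto\delta'>0$ with the following property. For every gauge $\omega$, finite set $\cD\subset(0,1)$ and $\ell_0\in\N$ there are $\ell\ge\ell_0$ and a process $\rho$ on $A$ such that:
\begin{enumerate}[label=(\arabic*)]
\item (Upper bound) $N(\rho,j,\delta)\le\omega(j\ell)N^*(\nu,j\ell,\delta')$ for all $j\ge1$ and $\delta\in\cD$;
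\item (Lower bound) $N(\rho,j,\kappa)\ge N(\nu,j\ell,30\eps)$ for all large $j$;
\item (Structure) $\rho$ is a factor of the product of a power of $(\sigma,\nu)$ and a rotation of a compact abelian group.
\end{enumerate}
\end{proposition}

The auxiliary notation in each of the next two subsections is local to it.

\subsection{Case 1: $\nu$ is $\eps$-sparse}
We take $A=\Sigma$, $\kappa=\eps$, $\delta'=\delta/4$ and $\ell=\max\{\ell_0,2\}$. Write $e(u)=e^{2\pi iu}$ and $\T=\R/\Z$.

\paragraph{The sampling rule.}
Let $\psi:\T\to\{0,\dots,\ell-1\}$ take constant values $\psi_1,\dots,\psi_K$ on $K$ equal arcs, and put
\[
h(t,\beta)=\ell\,\one_{\{t\equiv\psi(\beta)\bmod\ell\}}-1=\sum_{q=1}^{\ell-1}e(qt/\ell)\,e(-q\psi(\beta)/\ell).
\]
The $l$-th Fourier coefficient of $e(-q\psi/\ell)$ is bounded in modulus by $|K^{-1}\sum_ie(-q\psi_i/\ell-li/K)|$, and there are fewer than $\ell K$ such sums. Choose the $\psi_i$ independently and uniformly with $K$ large. By Hoeffding's inequality we can fix $\psi$ so that all these coefficients have modulus at most $\eps/\ell$. In particular, $\psi$ takes each value on a set of measure at most $2/\ell$.

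Let $\tilde h$ be the Fej\'er mean of $h$ in $\beta$, of a degree $D$ so large that $\int|h-\tilde h|\,d\beta\le\eps$ for all $t$. Then $|\tilde h|\le\ell$ and $\int|\tilde h|\,d\beta\le3$. We shall choose $b\ge K\ell^2/\eps$ and $\theta\in[0,1/b]$. Let $\rho$ be the law of
\[
z(x,\beta)_i=x_{i\ell+\psi(\beta+i\ell\theta)},\qquad i\in\Z,
\]
where $x$ has law $\nu$ and $\beta\in\T$ is independent and uniform. Property (3) is clear.

\paragraph{Proof of (1).}
Replace $x[0,j\ell)$ by a word from a codebook of distortion $\delta/4$. Each position is sampled with probability at most $2/\ell$, so this changes $z[0,j)$ by at most $\delta/2$ in the mean. Rounding $\beta$ to a grid of mesh at most $\delta/(4K)$ costs at most another $\delta/2$. Hence
\[
N(\rho,j,\delta)\le(4K/\delta+1)N(\nu,j\ell,\delta/4).
\]
If $j\ell\le\delta b/(2K)$, then the $j$ offsets coincide with probability at least $1-\delta/2$. The law of $(x_{i\ell+a})_{i<j}$ does not depend on $a$, and restricting a codebook to its best residue class $a$ gives $N(\rho,j,\delta)\le N(\nu,j\ell,\delta/4)$. So (1) holds for all $\theta\in[0,1/b]$ once $b$ is large enough. Fix such a $b$.

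\paragraph{Proof of (2).}
We find $\theta$ and a multiple $M$ of $\ell$ such that
\begin{equation}\label{eq:sample}
\E\,d\big(x[0,M),y[0,M)\big)\le\E\,d\big(z(x,\beta)[0,M/\ell),z(y,\beta)[0,M/\ell)\big)+21\eps
\end{equation}
for all triples $(x,y,\beta)$ as in Lemma \ref{lem:coupling}. By stationarity the same then holds on every later block of length $M$, and that lemma gives (2).

We choose a large $B$ and then a small $\gamma$, as specified below, depending only on $\eps,R,\ell,D,b$. Then we take large $m_1,\dots,m_R$ from the definition of sparseness, and a common multiple $M\ge\max_im_i/\eps$ of $\ell,m_1,\dots,m_R$.

The difference of the two distances in \eqref{eq:sample} is $M^{-1}\sum_{0\le t<M}\langle x_t,y_t\rangle h(t,\beta+\ell\lfloor t/\ell\rfloor\theta)$. Replacing the last factor by $H_t=\tilde h(t,\beta+t\theta)$ costs at most $\eps+K\ell^2/b\le2\eps$ in the mean.

Scan $[0,M)$ from left to right. At position $t$, select the interval $[t,t+m_i)$ for the first $i$ with $t+m_i\le M$ and $s_\gamma(x[t,t+m_i))\le\eps$, and jump to its end. If there is no such $i$, skip $t$. On average at most $2\eps M$ positions are skipped. They depend only on $x$, which is independent of $\beta$, so they contribute at most $6\eps$.

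Consider a selected interval $I$ of length $m=m_i$. We work in $\ell^2(\Z;\mathbb C^\Sigma)$ with its usual norm $\|\cdot\|_2$. We claim that there is a set $\Omega\subset\T$ of measure at most $\gamma'=C(\eps)\gamma$ such that the projection $f_I$ of $x\one_I$ to the frequencies in $\Omega$ satisfies
\begin{equation}\label{eq:fI}
\|x\one_I-f_I\|_2\le2\eps\sqrt m.
\end{equation}
Indeed, translate $I$ to $[0,m)$. For large $m$, the functions $e(-\phi t/m)$ on $I$, $0\le\phi\le1$, are within normalized distance $\eps$ of trigonometric polynomials in $t/m$ of modulus at most $1$ and degree at most $D_0(\eps)$, by Fej\'er's theorem. So $x_te(-\phi t/m)$ is within $2\eps$ of a function on $\Z/m\Z$ with spectrum in a set $\Xi$ of at most $(2D_0+1)\gamma m$ frequencies, independent of $\phi$. Integrating over $\phi$ gives \eqref{eq:fI} with $\Omega=\bigcup_{\xi\in\Xi}[\xi/m,(\xi+1)/m)$.

Let $I$ start in $[km,(k+1)m)$ and put $I^*=[km,(k+2)m)$. Each pair $(i,k)$ arises from at most one $I$. We must estimate $\langle Hx\one_I,y\one_{I^*}\rangle$. Replacing $x\one_I$ by $f_I$ makes an error whose expectation given $x$ is at most $3\sqrt{2m}\cdot2\eps\sqrt m\le9\eps m$.

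Let $\Omega'=\{|\widehat{y\one_{I^*}}|^2>Bm\}$, a set of measure at most $2/B$, and let $g_{i,k}$ be the projection of $y\one_{I^*}$ to $\Omega'$. The spectrum of $Hf_I$ has measure at most $\ell(2D+1)\gamma'$. Therefore
\[
|\langle Hf_I,\,y\one_{I^*}-g_{i,k}\rangle|\le\ell\sqrt m\,\big(Bm\ell(2D+1)\gamma'\big)^{1/2}\le\eps m
\]
if $\gamma$ is small enough in terms of $B$.

Call $\xi\in\Omega$ \emph{resonant} if $\xi+l\theta\in\Omega$ for some $0<|l|\le2D$, and let $\Omega_\circ$ be the set of the other points. Write $f_I=f^\circ+f_I^\sharp$ for the decomposition into nonresonant and resonant frequencies. Define $\Omega'_\circ$ and $g_{i,k}=g^\circ+g_{i,k}^\sharp$ in the same way. We have
\[
H_t=\sum_{q=1}^{\ell-1}\sum_{|l|\le D}c_{q,l}(\beta)\,e\big(t(q/\ell+l\theta)\big),\qquad|c_{q,l}|\le\eps/\ell.
\]
For fixed $q$, the sets $\Omega'_\circ\cap(\Omega_\circ+q/\ell+l\theta)$, $|l|\le D$, are pairwise disjoint, and so are their translates by $-q/\ell-l\theta$. The Cauchy--Schwarz inequality gives $|\langle Hf^\circ,g^\circ\rangle|\le\eps\|f^\circ\|_2\|g^\circ\|_2$. Thus
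\[
|\langle Hf_I,g_{i,k}\rangle|\le2\eps m+\ell\sqrt{2m}\,\big(\|f_I^\sharp\|_2+\|g_{i,k}^\sharp\|_2\big).
\]
The expected sum of the last terms over all selected $I$ is at most $\ell$ times
\[
\Psi(\theta)=\E\sum_I\sqrt{2|I|}\,\|f_I^\sharp\|_2+\sum_{i=1}^R\ \sum_{0\le k<M/m_i}\sqrt{2m_i}\;\E\|g_{i,k}^\sharp\|_2.
\]
This quantity depends only on $\nu$ and $\theta$, and not on the joint distribution. If $\theta$ is uniform in $[0,1/b]$, a given point of $\Omega$ is resonant with probability at most $4Db|\Omega|$, and likewise for $\Omega'$. So the average of $\Psi$ is at most
\[
M(8Db\gamma')^{1/2}+2RM(8Db/B)^{1/2}\le\eps M/\ell
\]
for $B$ large and $\gamma$ small. Fix $\theta$ with $\Psi(\theta)\le\eps M/\ell$. The errors add up to $(2+6+9+1+2+1)\eps$, which proves \eqref{eq:sample}.\qed

\subsection{Case 2: $\nu$ is diffuse}
In the next lemma $\sigma$ denotes cyclic shifts.

\begin{lemma}\label{lem:gauss}
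Given $c,\gamma\in(0,1)$ there is $L_1$ such that, for every large prime $J$ and every multiple $m=\lambda J$, there are jointly Gaussian centered vectors $G(x)\in\R^{\Z/J\Z}$, $x\in\Sigma^m$, with the following properties:
\begin{enumerate}[label=(\roman*)]
\item $G(\sigma^\lambda x)=\sigma G(x)$;
\item $\Cov G(x)\le\mathrm{Id}$ and $\Cov(G(x)-G(y))\le L_1^2\|x-y\|^2\,\mathrm{Id}$;
\item if $s_\gamma(x)\ge c$, $d(x,y)\ge\eps$ and $1/J\le\eta\le1/2$, then $\Cov(G(x)-G(y))$ has at least $(1-6\eta)J$ eigenvalues of size at least $(\eps\eta^2)^2$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $j\in\Z/J\Z$ act by $U_j=\sigma^{j\lambda}$ on functions on $\Z/m\Z$, and diagonally on tensor products. Write $v=\sum_\chi v_\chi$ for the decomposition of a vector according to the characters of $\Z/J\Z$. The Gram matrix of the orbit $(U_jv)_j$ has eigenvalues $J\|v_\chi\|^2$. The spectral measure $\chi\mapsto\|v_\chi\|^2$ of a tensor product is the convolution of those of its factors. Hence the norm $\|v\|_*=\max_\chi\sqrt J\|v_\chi\|$ satisfies $\|v\otimes w\|_*\le\|v\|_*\|w\|$.

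Suppose $s_\gamma(x)\ge c$. After removal of the $\lfloor\gamma m\rfloor$ largest Fourier coefficients of $x$, the others have total energy at least $c^2$, and each has energy at most $1/(\gamma m)$. Each $\chi$ collects $m/J$ frequencies. So the spectral measure of $x$ dominates $c^2p$, where $p$ is a probability vector with entries at most $B/J$ and $B=1/(\gamma c^2)$.

Let $J\ge4B$ and $j\ne0$. Since $J$ is prime, $\chi\mapsto\chi(j)$ is injective, so $\chi(j)$ falls in a given arc of relative length $1/(4B)$ with $p$-probability at most $1/2$. It follows that $|\hat p(j)|\le1-1/(16B^2)$. Also $\sum_j|\hat p(j)|^2\le B$. By Fourier inversion, $p^{*q}\ge1/(2J)$ everywhere for some $q=q(B)$. Thus $v=x^{\otimes q}$ satisfies $\sqrt J\|v_\chi\|\ge a:=c^q/\sqrt2$ for all $\chi$.

For an arbitrary word $x$ define
\[
\zeta(x)=\sum_\chi\frac{v_\chi}{\max\{a,\sqrt J\|v_\chi\|\}}\quad\text{with }v=x^{\otimes q},\qquad\Theta(x)=\zeta(x)\otimes\zeta(x)\otimes x.
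\]
These vectors are real and depend equivariantly on $x$. Each summand of $\zeta$ is $1/a$ times the nearest-point projection of $v_\chi$ to a ball, so $\zeta$ is $(q/a)$-Lipschitz. Moreover $\|\zeta(x)\|\le\|\zeta(x)\|_*\le1$. If $s_\gamma(x)\ge c$, the orbit of $\zeta(x)$ is orthonormal, and hence so is that of $\Theta(x)$.

Put $G(x)_j=\langle\mathbf g,U_j\Theta(x)\rangle$ for a standard Gaussian vector $\mathbf g$. Then (i) holds, and the covariances are Gram matrices of orbits. Expand $\Theta(x)-\Theta(y)$ into three terms by changing one factor at a time. Each term contains a factor $\zeta(x)$ or $\zeta(y)$, which gives (ii) with $L_1=2q/a+1$.

For (iii) put
\[
w_j=\langle\Theta(x),U_j\Theta(y)\rangle=\langle\zeta(x),U_j\zeta(y)\rangle^2\langle x,U_jy\rangle\ge0.
\]
We have $w_0\le1-\eps$, and $\sum_jw_j\le1$ by Bessel's inequality. Pairing with the unit vector $\sqrt J\,\Theta(x)_\chi$ yields
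\begin{equation}\label{eq:eig}
\sqrt J\,\|\Theta(x)_\chi-\Theta(y)_\chi\|\ge1-\sum_jw_j\operatorname{Re}\chi(j).
\end{equation}
Let $s=\sum_{j\ne0}w_j$. If $s\le\eps/2$, the right side is at least $\eps/2$ for all $\chi$. Suppose $s>\eps/2$. For each $j\ne0$ we have $1-\operatorname{Re}\chi(j)\ge8\eta^2$ for all but $3\eta J$ characters. By Markov's inequality, for all but $6\eta J$ characters this holds for a set of $j$ of total weight at least $s/2$. For these the right side of \eqref{eq:eig} is at least $2\eps\eta^2$.
\end{proof}

\paragraph{Choice of constants.}
Fix $\eta\le\eps/20$ with $1/\eta\in\N$, and $s_0\in\N$ with $(1+\eta)^{-s_0}\le\eps/2$. Put
\[
R_0=(4/\eta)(4/\eta^2)^{s_0},\qquad K=1+\sqrt{R_0/(\eps\eta)}.
\]
For $\Delta>0$ let $A=\{-Q,\dots,Q\}$ with $Q=\lceil K/\Delta\rceil+2$. Since $|A|=O(1/\Delta)$, we can fix $\Delta<\eps\eta^2/3$ so small that
\begin{equation}\label{eq:Delta}
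4\Big(\frac{3\Delta}{\eps\eta^2}\Big)^{1-10\eta}\le|A|^{-(1-11\eta)}.
\end{equation}
By diffuseness, fix $c,\gamma$ with $\nu\{s_{\gamma,m}\le c\}\le\eps^2$ for all large $m$. With $L_1$ from Lemma \ref{lem:gauss}, set
\[
L^2=4L_1^2(2R_0\log|A|+1),\quad\delta_0=\min\Big\{\frac\eps2,\frac{\eta\Delta^2}{2R_0L^2}\Big\},\quad\delta_1=\frac{\eps\delta_0}2,\quad\kappa=\frac{\eps\eta}{4R_0}.
\]
Given $\delta$, choose $0<\delta'\le\delta_1$ with
\begin{equation}\label{eq:deltaprime}
2\delta'+16L^2\sqrt{\delta'}+3(\delta')^{1/8}\Delta^{-1/2}\le\delta.
\end{equation}
None of these constants depends on $\omega$, $\cD$ or $\ell_0$.

\paragraph{Choice of lengths.}
Take a positive, nondecreasing, subadditive and unbounded sequence $\varphi(n)=o(n)$ with $\varphi(n)\le\log\omega(n)$ for large $n$. Put
\[
f(n)=\log N^*(\nu,n,\delta_1)+\varphi(n),\qquad g(u)=\min_{1\le j\le u}f(j)/j.
\]
Then $g(u)\to0$, and subadditivity gives $f(n)\le(n+u)g(u)$. We claim that there are arbitrarily large $n$, and $R\in\{1,R_0\}$, with
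\begin{equation}\label{eq:scale}
f(Rn)\le(1+\eta)^2\lceil\eps R\rceil\,n\,g(4n/\eta).
\end{equation}
If $g(\eta n)\le(1+\eta)g(4n/\eta)$ for infinitely many $n$, take $R=1$ and $u=\eta n$. Otherwise $g(4k/\eta^2)\le g(k)/(1+\eta)$ for all large integers $k$, and then $f(R_0n)\le2R_0n\,g(R_0n)\le\eps R_0n\,g(4n/\eta)$.

From now on $n$ satisfies \eqref{eq:scale} and is sufficiently large. The number $J_*=n\,g(4n/\eta)/\log|A|$ is $o(n)$, and tends to infinity because $g(k)\ge f(k)/(2k)$. Choose a prime $J\in[(1+15\eta)J_*,(1+16\eta)J_*]$ and put
\[
\lambda=\lfloor n/J\rfloor,\qquad m=\lambda J,\qquad\ell=\lceil(1+18\eta)\lambda\rceil.
\]
Then $\ell\to\infty$, $\ell\le(1+19\eta)\lambda$, and
\begin{equation}\label{eq:rates}
f(Rm)\le(1-12\eta)\lceil\eps R\rceil J\log|A|,\qquad\log|A|\le\ell\,g(4n/\eta).
\end{equation}
The first inequality will permit decoding. The second will bound the number of short words.

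\paragraph{The code.}
Write words of length $Rm$ as $x=x^0\cdots x^{R-1}$ with blocks of length $m$. Fix an optimal codebook of distortion $\delta_1$ for this length. Let $\mathcal G_0$ be the set of words within distance $\delta_0/2$ of it which have at most $\eps R$ blocks with $s_\gamma(x^i)\le c$. Then $\nu(\mathcal G_0)\ge1-2\eps$. By recentering we get $\cC\subset\mathcal G_0$ with $|\cC|\le e^{f(Rm)}$ such that every $x\in\mathcal G_0$ has a center $u(x)\in\cC$ with $d(x,u(x))\le\delta_0$.

Let $G_0,\dots,G_{R-1}$ be independent copies of $G$. Say that $u,v\in\cC$ \emph{collide in block $i$} if $|G_i(u^i)_j-G_i(v^i)_j|\le3\Delta$ for all but $4\eta J$ indices $j$. A centered Gaussian vector $\xi$ whose covariance has eigenvalues $\lambda_k$ satisfies
\[
\mathbb P\Big(\sum_j\xi_j^2\le9\Delta^2J\Big)\le e^{J/2}\,\E\exp\Big(-\sum_j\frac{\xi_j^2}{18\Delta^2}\Big)=e^{J/2}\prod_k\Big(1+\frac{\lambda_k}{9\Delta^2}\Big)^{-1/2}.
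\]
Suppose $s_\gamma(u^i)\ge c$ and $d(u^i,v^i)\ge\eps$. By Lemma \ref{lem:gauss}(iii) and eigenvalue interlacing, deleting at most $4\eta J$ coordinates leaves at least $(1-10\eta)J$ eigenvalues of size at least $(\eps\eta^2)^2$. There are at most $2^J$ ways to delete them. By \eqref{eq:Delta}, a collision in block $i$ has probability at most $|A|^{-(1-11\eta)J}$. If $d(u,v)\ge3\eps$, there are at least $\lceil\eps R\rceil$ such blocks.

Call $u\in\cC$ \emph{bad} if $\|G_i(u^i)\|^2>R_0/\eps$ for some $i$, or if $u$ collides in every block with some $v\in\cC$ satisfying $d(u,v)\ge3\eps$. By Markov's inequality and \eqref{eq:rates}, each $u$ is bad with probability at most $\eps+|A|^{-\eta J}$.

Let $\cC_i$ be the set of cyclic shifts by multiples of $\lambda$ of the blocks $u^i$, $u\in\cC$. It has at most $J|A|^{R_0J}$ elements. By Lemma \ref{lem:gauss}(ii) and the exponential moment of a chi-square variable,
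\[
\mathbb P\big(\|G_i(x)-G_i(y)\|>L\|x-y\|\big)\le2^{J/2}e^{-JL^2/(4L_1^2)}.
\]
So with probability tending to one, every $G_i$ is $L$-Lipschitz on $\cC_i$. We fix a realization with this property for which
\[
\mathcal G=\{x\in\mathcal G_0:u(x)\text{ is not bad}\}\qquad\text{has }\nu(\mathcal G)\ge1-4\eps.
\]
By Kirszbraun's theorem \cite{Ki}, a Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same constant. Extend $G_i|_{\cC_i}$ and average the extension over $\Z/J\Z$. This gives an $L$-Lipschitz map $F_i:\Sigma^m\to\R^{\Z/J\Z}$ that agrees with $G_i$ on $\cC_i$ and satisfies $F_i\circ\sigma^\lambda=\sigma\circ F_i$.

For $x\in\Sigma^\Z$ define $Y(x)\in\R^\Z$ by
\[
Y(x)[kJ,(k+1)J)=F_{k\bmod R}\big(x[km,(k+1)m)\big).
\]
Let $x$ have law $\nu$ and let $\beta$ be independent and uniform in $\{0,\dots,RJ-1\}$. Then $(Y(x)_{i-\beta})_i$ is stationary. By averaging, choose $\vartheta\in[0,\Delta)$ with $\E\dist(Y(x)_{-\beta}+\vartheta,\Delta\Z)^{-1/2}\le3\Delta^{-1/2}$. Thus
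\begin{equation}\label{eq:threshold}
\mathbb P\big(\dist(Y(x)_{i-\beta}+\vartheta,\Delta\Z)\le t\big)\le3\sqrt{t/\Delta}\qquad(t>0).
\end{equation}
Let $\mathsf q(u)\in A$ be $\lfloor(u+\vartheta)/\Delta\rfloor$ truncated to $[-Q,Q]$, and let $\rho$ be the law of
\[
z(x,\beta)_i=\mathsf q(Y(x)_{i-\beta}).
\]
In the variables $(\sigma^{-\beta\lambda}x,-\beta)$ this is a factor of the product of $\sigma^\lambda$ and the rotation of $\Z/RJ\Z$. This proves (3).

\paragraph{Proof of (2).}
Suppose that $x,y\in\mathcal G$ have coded words, of length $RJ$, at distance at most $\eta/R_0$. Put $u=u(x)$ and $v=u(y)$. In each block at most $\eta J$ letters differ. We have $\|F_i(x^i)-G_i(u^i)\|^2\le2L^2R_0\delta_0\le\eta\Delta^2$, so these vectors differ by more than $\Delta$ in at most $\eta J$ places. The same holds for $y$ and $v$. Finally, $|G_i(u^i)_j|>K-1$ in at most $\eta J$ places. At every remaining place no truncation occurs, and $|G_i(u^i)_j-G_i(v^i)_j|\le3\Delta$. Thus $u$ and $v$ collide in every block. It follows that $d(u,v)<3\eps$ and $d(x,y)\le4\eps$.

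Now take $(x,y,\beta)$ satisfying the premise of Lemma \ref{lem:coupling}, with $j$ large. The word $z[0,j)$ contains the codes of the first $\lfloor j/(RJ)\rfloor-1$ consecutive $Rm$-words of $x$. These fill a proportion at least $1-20\eta$ of $[0,j\ell)$. The expected proportion of them for which the codes of $x$ and $y$ are more than $\eta/R_0$ apart is at most $4\kappa R_0/\eta=\eps$. The expected proportion for which $x$ or $y$ lies outside $\mathcal G$ is at most $8\eps$. Hence $\E\,d(x[0,j\ell),y[0,j\ell))\le14\eps$, and (2) follows.

\paragraph{Proof of (1).}
If $j<2J/\eta$, then $j\ell\le4n/\eta$, and \eqref{eq:rates} gives
\[
N(\rho,j,\delta)\le|A|^j\le e^{f(j\ell)}\le\omega(j\ell)N^*(\nu,j\ell,\delta').
\]
Let $j\ge2J/\eta$. Write $\beta=\beta_1+s$, where $\beta_1$ is a multiple of $\lceil\delta'J\rceil$ and $0\le s\le\delta'J$. There are at most $R_0/\delta'+1$ values of $\beta_1$. Given $\beta$, the sequence $x'=\sigma^{-s\lambda}x$ has law $\nu$. Each of its blocks differs in at most $\delta'm$ places from the cyclic shift by $-s\lambda$ of the corresponding block of $x$. By equivariance and the Lipschitz property, after omitting $s$ indices in each block we have
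\[
\sum_{i\in\text{block}}|Y(x)_{i-s}-Y(x')_i|^2\le2L^2\delta'J.
\]
The indices $i-\beta_1$, $0\le i<j$, lie in $k\le j/J+2$ consecutive blocks determined by $\beta_1$. Here $kJ\le2j$ and $km\le(1+\eta)j\lambda\le j\ell$. Replace $x'$ on these blocks by the nearest word $x''$ of an optimal codebook of distortion $\delta'$. The resulting squared error in $Y$ has expected sum at most $2L^2\delta'kJ$.

Consequently, the expected proportion of $i<j$ with $|Y(x)_{i-\beta}-Y(x'')_{i-\beta_1}|>(\delta')^{1/4}$ is at most $2\delta'+16L^2\sqrt{\delta'}$. By \eqref{eq:threshold} and \eqref{eq:deltaprime}, the words $(\mathsf q(Y(x'')_{i-\beta_1}))_{i<j}$ form a codebook of distortion at most $\delta$. Therefore
\[
N(\rho,j,\delta)\le(R_0/\delta'+1)N^*(\nu,j\ell,\delta').
\]
For large $n$ the constant is at most $\omega(\ell)$ for every $\delta\in\cD$. This completes the proof of Proposition \ref{prop:code}.\qed

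\section{Slow entropy of finite rank systems}\label{sec:rank}
Fix $T_0$, $r\ge2$ and a gauge $\omega$. We prove Theorem \ref{thm:cover} with a constant multiple of $\omega^3$ in part (b). This suffices because the gauge is arbitrary.

Let $(\cQ_l)$ be an increasing generating sequence of finite partitions for $T_0$. Split the $\cQ_l$-process by Lemma \ref{lem:dichotomy} with $\eps=1/(100l)$, and list all resulting components as $(\nu_i,\eps_i)_{i\ge1}$. They have zero entropy. Proposition \ref{prop:code} provides alphabets, which we write as $\{0,\dots,Q_i-1\}$, numbers $\kappa_i$, and numbers $\delta'_{i,k}$ corresponding to $\delta=2^{-k}$. Put
\[
b_k(L)=\sum_{i\le k}N^*(\nu_i,L,\delta'_{i,k}),\qquad\tau_n=2^{-n-10}.
\]
By Lemma \ref{lem:basic}, for each $k$ there is $l$ with
\begin{equation}\label{eq:bk}
b_k(L)\le k\,N_{\cQ_l}(T_0,L,1/l)\qquad\text{for all }L.
\end{equation}

\subsection{Construction process and basic ergodic properties}
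A tower of height $h_n$ is described by the word $W_n=1\,2\cdots h_n$, with separate letters for different $n$. The letter $0$ denotes a spacer. We call a letter map $\pi$ with $\pi(0)=0$ \emph{$Q$-separating} if at least $3/4$ of the letters of $\pi(W_n)$ are nonzero, and equal nonzero letters in $\pi(W_n)\pi(W_n)\cdots$ are at least $Q$ apart.

\begin{lemma}\label{lem:spacers}
Given $h_n,t_n\in\N$, there are integers $L_n^+\ge L_n^->\max\{t_n,h_n\}$ and a process $\rho_n$, carried by concatenations of $W_n$ and zeros, such that:
\begin{enumerate}[label=(\alph*)]
\item $\rho_n$ and $[W_n]$ are $\tau_n$-close on length $L_n^-$;
\item $N^*(\rho_n,L,3\cdot2^{-k})\le\omega(L)^2b_k(L)$ for $k\le n$ and $L\ge L_n^-$;
\item $N(\pi\rho_n,L,2^{-i-3}\kappa_i)\ge N(\nu_i,L,31\eps_i)$ for $i\le n$, $L\ge L_n^+$ and every $Q_i$-separating $\pi$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $h=h_n$ and $\tau=\tau_n$. Choose $L_n^-$ with
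\[
\omega(L_n^-)\ge C_n:=h(1/\tau+1)\max_{i\le n}Q_i^{1/\tau+2}.
\]
For $i\le n$, apply Proposition \ref{prop:code} to $\nu_i$ with $\cD=\{2^{-k}:k\le n\}$ and a large $\ell_0\ge(Q_i+h)/\tau$. In the resulting process $\rho$, replace each letter $a$ by the word of length $\ell$
\[
w_a=0^a\,W_n^{\,p}\,0^{\ell-a-ph},\qquad p=\lfloor(\ell-Q_i)/h\rfloor,
\]
and shift by an independent uniform phase $s\in[0,\ell)$. Call the resulting process $\rho_{n,i}$, and put
\[
\rho_n=\sum_{i<n}2^{-i}\rho_{n,i}+2^{-n+1}\rho_{n,n}.
\]
Then (a) holds if $\ell_0$ is large.

For (b), replace $s$ by one of at most $h(1/\tau+1)$ representatives $s'\in[0,\ell)$ with $s'\equiv s\pmod h$ and $|s-s'|\le\tau\ell$. This affects only positions within $2\tau\ell$ of the end of a block, so it costs at most $4\tau$. If $L\le\ell/\tau$, a window of length $L$ involves at most $1/\tau+2$ letters of $\rho$. Otherwise we use a codebook for the first $\lfloor L/\ell\rfloor$ letters and ignore the remaining positions, of which there are at most $2\tau L$. In both cases
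\[
N(\rho_{n,i},L,2^{-k}+6\tau)\le C_n\,\omega(L)N^*(\nu_i,L,\delta'_{i,k}).
\]
The components with $i>k$ have total weight at most $2^{-k}$. Since the right side is nondecreasing in $L$, (b) follows.

For (c), the words $\pi(w_a)$ are at mutual distance at least $1/2$, since they are shifts of one another by less than $Q_i$. Take a codebook for $\pi\rho_{n,i}$ of length $L\ge4\ell$ and distortion at most $\kappa_i/8$. Fix a phase for which the conditional distortion is no larger. The window contains $j=\lfloor L/\ell\rfloor-1$ full blocks, which fill at least half of it. Decode each of these blocks of a codeword to the nearest $\pi(w_a)$. An error requires at least $\ell/4$ wrong letters, so we obtain a codebook for $\rho$ of distortion at most $\kappa_i$. For large $L$ this gives
\[
N(\pi\rho_{n,i},L,\kappa_i/8)\ge N(\rho,j,\kappa_i)\ge N(\nu_i,j\ell,30\eps_i)\ge N(\nu_i,L,31\eps_i).
\]
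Lemma \ref{lem:basic}(c) finishes the proof.
\end{proof}

Stage $n$ of the construction has $r$ towers $W_n,\dots,W_{n+r-1}$. Start with any heights $1/\tau_r\le h_1<\dots<h_r$ and with $t_1=\dots=t_r=1$. Whenever $h_a$ and $t_a$ have been defined, take $\rho_a$ and $L_a^\pm$ from Lemma \ref{lem:spacers}, with $L_a^+$ increasing in $a$. We pass from stage $n$ to stage $n+1$ as follows.

\begin{enumerate}[label=(\roman*)]
\item Apply Lemma \ref{lem:close} to $\rho_n$, with $n_0=L_{n+r-1}^+$, $\tau=\tau_n$, $\cD=\{3\cdot2^{-k}:2\le k\le n\}$ and a period $H_n\ge2h_nn_0/\tau_n$. In each period, replace the incomplete copies of $W_n$ at the two ends by zeros. We get a process $\tilde\rho_n=\sum_{j=1}^{k_n}p_j[u_j]$, where each $u_j$ is a concatenation of $W_n$ and zeros. It is $2\tau_n$-close to $\rho_n$ on length $L_{n+r-1}^+$, and
\begin{equation}\label{eq:closed}
N(\tilde\rho_n,L,19\cdot2^{-k})\le\omega(L)^3b_k(L)\qquad(2\le k\le n,\ L\ge L_n^-).
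\end{equation}

\item Put $q_n=H_n(h_{n+r-1}+1)$. If $T_0$ is not rigid, let $s_n=q_n$. If it is rigid, choose a positive multiple $s_n$ of $q_n$ with
\begin{equation}\label{eq:rigid}
\rho_a\{z_0\ne z_{s_n}\}\le\tau_n\qquad(n<a<n+r).
\end{equation}
This is possible by Proposition \ref{prop:code}(3). Indeed, all $\nu_i$ are rigid along the rigidity times of $T_0$, and along bounded multiples of these times. Multiply a large rigidity time by $q_n$ and by the finitely many block lengths $\ell$ involved. By Dirichlet's principle, a further bounded factor brings all the rotations involved as close to the identity as required.

\item Choose $t_{n+r}>\max\{s_n,L_{n+r-1}^+\}$ with
\begin{equation}\label{eq:t}
\omega(t_{n+r})\ge q_n\big((k_n+2)/\tau_n+1\big).
\end{equation}

\item Put
\[
U_n=u_1^{e_1}\cdots u_{k_n}^{e_{k_n}},\qquad V_{n+r-1}=(W_{n+r-1}0)^{e_0},\qquad h_{n+r}=|U_nV_{n+r-1}|.
\]
Take the exponents large, with $e_1,\dots,e_{k_n}$ nearly proportional to the $p_j$, so that:
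\begin{itemize}
\item $h_{n+r}\ge\max\{t_{n+r},h_{n+r-1}\}/\tau_{n+r}$, and $|V_{n+r-1}|/h_{n+r}$ is within $\tau_n$ of $1/r$;
\item the subwords of length $t_{n+r}$ of $U_n$ and of $V_{n+r-1}$ have empirical distributions $\tau_n$-close to $\tilde\rho_n$ and $[W_{n+r-1}0]$, respectively;
\item the proportion of zeros in $U_nV_{n+r-1}$ is at most $4\tau_n$.
\end{itemize}
The new tower $W_{n+r}$ is stacked according to the word $U_nV_{n+r-1}$. It uses all of the tower $W_n$, a vertical slice of the tower $W_{n+r-1}$, and new spacers.
\end{enumerate}

It remains to choose the widths. Let $\alpha_n$ and $\beta_n$ be the proportions of levels of $W_{n+r}$ that come from $W_n$ and $W_{n+r-1}$. They are within $5\tau_n$ of $1-1/r$ and $1/r$. If $y_n$ denotes the mass of the tallest tower of stage $n$, the other towers $W_a$ of that stage must have masses $\alpha_ay_{a+1}$. The only compatibility condition is
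\begin{equation}\label{eq:mass}
y_n=\alpha_{n+r-1}\,y_{n+r}+\beta_n\,y_{n+1}.
\end{equation}
Put $y_n=1$ for $n>n_1$ and solve backwards. Then $y_n$ lies between the products $\prod_{j\ge n}(1\pm10\tau_j)$. A subsequential limit as $n_1\to\infty$ is a positive solution with $y_n\to1$. The total mass of stage $n$ increases to $(r^2-r+1)/r$. After normalization, cutting and stacking therefore defines a transformation $T$ of $[0,1)$ preserving Lebesgue measure $\mu$.

Let $\cP_m$ consist of the levels of stage $m$ and the complement of their union, which we label $0$. These partitions increase and generate. For $n\ge m$, each level of the tower $W_n$ of stage $n$ lies in one atom of $\cP_m$. This defines a letter map $\pi_m$ with $\pi_m(0)=0$ and
\begin{equation}\label{eq:recursion}
\pi_m(W_{n+r})=\pi_m(U_n)\,\pi_m(V_{n+r-1}).
\end{equation}
The word $\pi_m(W_n)$ consists of complete passages through towers of stage $m$, and of zeros in proportion at most $4\sum_j\tau_j<1/4$. Thus $\pi_m$ is $h_m$-separating.

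Let $E_n$ and $F_{n+r-1}$ be the parts of the tallest tower of stage $n+1$ that correspond to $U_n$ and $V_{n+r-1}$. For $n<a<n+r$, the set $E_a$ is the tower $W_a$ of stage $n+1$ together with later spacers. So $E_n,\dots,E_{n+r-1},F_{n+r-1}$ are disjoint. Moreover
\begin{equation}\label{eq:measures}
\mu(E_n)\to\frac{r-1}{r^2-r+1},\qquad\mu(F_n)\to\frac1{r^2-r+1},
\end{equation}
and the measure of the union of these $r+1$ sets tends to one. Step (iv) gives the following description of names, since the top $t_{n+r}$ levels of these sets have negligible measure.

\begin{lemma}\label{lem:names}
Fix $m$ and let $n\to\infty$. Uniformly for $L\le t_{n+r}$, the law of the $\cP_m$-name of length $L$ conditioned on $E_a$, $n\le a<n+r$, is $o(1)$-close to the $L$-marginal of $\pi_m\tilde\rho_a$. Conditioned on $F_{n+r-1}$, it is $o(1)$-close to that of $\pi_m[W_{n+r-1}0]$.
\end{lemma}

The next statement is proved in the Appendix.

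\begin{proposition}\label{prop:ergodic}
$T$ is weakly mixing and has rank exactly $r$. If $T_0$ is rigid, so is $T$.
\end{proposition}

\subsection{Proof of Theorem \ref{thm:cover}}
Given a large $L$, choose $n$ with $t_{n+r-1}\le L<t_{n+r}$.

\paragraph{Lower estimate.}
Fix $i$, and $m$ with $h_m\ge Q_i$. If $L\le L_{n+r-1}^+$, put $a=n$. Otherwise put $a=n+1$. In both cases $L_a^+\le L\le L_{a+r-1}^+$. So $\tilde\rho_a$ is $2\tau_a$-close to $\rho_a$ on length $L$, and Lemma \ref{lem:spacers}(c) applies. Since $\mu(E_a)\ge1/(2r)$ for large $a$, Lemma \ref{lem:names} gives
\[
N_{\cP_m}(T,L,2^{-i-5}\kappa_i/r)\ge N(\pi_m\rho_a,L,2^{-i-3}\kappa_i)\ge N(\nu_i,L,31\eps_i)
\]
for all large $L$. The $\cQ_l$-process is a mixture of at most two of the $\nu_i$, and these have $31\eps_i\le1/l$. Lemma \ref{lem:basic}(c) now yields part (a).

\paragraph{Upper estimate.}
Fix $m$ and $k\ge2$. By \eqref{eq:recursion}, for $a\ge m+r$ both $\pi_m(W_a)$ and $\pi_m(W_a0)$ consist of at most $k_{a-r}+2$ pieces of period $q_{a-r}$. By Lemma \ref{lem:pieces} and \eqref{eq:t}, the processes $\pi_m[W_a]$ and $\pi_m[W_a0]$ have, for every length, codebooks of distortion at most $2\tau_{a-r}$ and size at most $\omega(t_a)$. For $a<n+r$ this size is at most $\omega(L)$.

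This takes care of $F_{n+r-1}$. By Lemma \ref{lem:spacers}(a), it also takes care of those $E_a$ with $L\le L_a^-$. For the other $E_a$ we use \eqref{eq:closed}. Altogether, Lemma \ref{lem:names} gives
\[
N_{\cP_m}(T,L,20\cdot2^{-k})\le(r+1)\,\omega(L)^3b_k(L)
\]
for all large $L$. Together with \eqref{eq:bk} this proves part (b).\qed

\subsection{Proof of Theorem \ref{thm:main}}
Put $p_l(n)=S_{\cQ_l}(T_0,n,1/l)$. Every sequence $S_\cQ(T_0,\cdot,\eps)$ is bounded by some $p_l$. For each of the given scales, each $l$ and each rational $t$ we have
\[
\liminf_n\frac{p_l(n)}{a_n(t)}=0\ \text{ if }t>\lent_{a_n(t)}(T_0),\qquad\lim_n\frac{p_l(n)}{a_n(t)}=0\ \text{ if }t>\uent_{a_n(t)}(T_0).
\]
Each of these countably many relations survives multiplication of $p_l$ by a suitable gauge. Choose a gauge $\omega$ that is eventually below each of these gauges, and let $T$ be given by Theorem \ref{thm:cover}. By part (b) the slow entropies of $T$ are at most those of $T_0$, and by part (a) they are at least as large.\qed

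\begin{remark}\label{rem:sharp}
An ergodic transformation has bounded covering numbers for all $\cP$ and $\eps$ exactly when it has discrete spectrum \cite{Fe}. So if $T_0$ is an irrational rotation, Theorem \ref{thm:cover} fails with bounded $\omega$. On the other hand, suppose that for each $l$ there is $l'$ with $p_{l'}(n)/p_l(n)\to\infty$. A sufficiently slow $\omega$ is then absorbed by changing $l$, and a single $T$ has the slow entropies of $T_0$ in all scales simultaneously. We do not know whether this last conclusion holds for every ergodic $T_0$ of zero entropy without discrete spectrum.
\end{remark}

\section{Polynomial slow entropy of rigid transformations}\label{sec:poly}
\begin{proof}[Proof of Theorem \ref{thm:poly}]
By Theorem \ref{thm:main} it suffices to find a rigid $T_0$ of zero entropy with the required values, and it need not be ergodic.

For $k\ge1$ define $I_k\subset\N$ as follows. It misses the intervals $(j!,j!+j]$. In $(j!+j,(j+1)!]$ it consists of those $i$ with $\lfloor i\theta\rfloor>\lfloor(i-1)\theta\rfloor$, where $\theta=\min\{1,u/k\}$ for even $j$ and $\theta=\min\{1,v/k\}$ for odd $j$. Put
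\[
M_k(n)=2^{k|I_k\cap[1,\log_2n]|}.
\]
Then $\log M_k(n)/\log n$ has lower limit $\min\{u,k\}$ and upper limit $\min\{v,k\}$. Also $M_k(n)\le n^{o(1)}M_l(n)$ for $k\le l$.

On $Y_k=\T^k\times\T^k$ consider the map $(\alpha,y)\mapsto(\alpha,y+\alpha)$. Let $y$ be Haar distributed, and let the coordinates of $\alpha$ be independent copies of $\sum_{i\in I_k}\xi_i2^{-i}$, with independent fair bits $\xi_i$, all independent of $y$. Let $T_0$ be the disjoint union of these systems with weights $2^{-k}$. It is rigid along $2^{j!}$, since $2^{j!}\alpha$ is within $2^{-j}$ of $0$.

For $l\ge5$ let $\cQ_l$ divide $Y_1,\dots,Y_l$ into dyadic cubes of side $2^{-l}$, with the rest of the space as one atom. Truncate $\alpha$ after $\lfloor\log_2n\rfloor+C$ binary digits and $y$ after $C$ digits. This moves the first $n$ points of the orbit by at most $2^{2-C}$. Since $y+t\alpha$ is Haar distributed, a large $C$ gives
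\[
N_{\cQ_l}(T_0,n,\delta)\le C(l,\delta)\max_{k\le l}M_k(n).
\]
In particular $T_0$ has zero entropy.

Conversely, suppose that two points of $Y_l$ have names at distance less than $1/10$. For every $s\le n/2$ the names agree at some pair of times $t,t+s$. So $s(\alpha-\alpha')$ is within $1/16$ of $0$ for all such $s$, and $\alpha-\alpha'$ is within $1/n$ of $0$. Thus a Hamming ball of radius $1/20$ has relative measure at most $3^l/M_l(n)$ in $Y_l$, and $S_{\cQ_l}(T_0,n,2^{-l-1})\ge M_l(n)/(2\cdot3^l)$. The partitions $\cQ_l$ increase and generate. Letting $l\to\infty$ gives $\lent_{n^t}(T_0)=u$ and $\uent_{n^t}(T_0)=v$.
\end{proof}

\section{Appendix}
\subsection{Proof of Proposition \ref{prop:ergodic}}
\paragraph{Ergodicity.}
An invariant set has the same density in all levels of a tower. Let $d_n$ be its density in the tallest tower of stage $n$. Its densities in the other towers of that stage are $d_{n+1},\dots,d_{n+r-1}$. By martingale convergence, $\dist(d_n,\{0,1\})\to0$. The decomposition behind \eqref{eq:mass} gives
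\[
d_n=(1-1/r)\,d_{n+r}+d_{n+1}/r+o(1).
\]
Together these facts force $d_n-d_{n+1}\to0$. So $d_n$ converges to $0$ or to $1$, and the set is trivial.

\paragraph{Weak mixing.}
Fix $m$. By Lemmas \ref{lem:names} and \ref{lem:spacers}(a), the map $T^{h_n}$ preserves the $\cP_m$-atom of all points of $E_n$ outside a set of measure $o(1)$. The map $T^{h_n+1}$ does the same on $F_n$. Approximate an eigenfunction of modulus one, with eigenvalue $\lambda$, by $\cP_m$-measurable functions. By \eqref{eq:measures} we obtain $\lambda^{h_n}\to1$ and $\lambda^{h_n+1}\to1$. Hence $\lambda=1$.

\paragraph{Rigidity.}
The number $s_n<t_{n+r}$ is a period of $\tilde\rho_n$ and of $[W_{n+r-1}0]$. For $n<a<n+r$ the process $\tilde\rho_a$ is $2\tau_a$-close to $\rho_a$ on length $t_{n+r}$. If $T_0$ is rigid, then \eqref{eq:rigid} and Lemma \ref{lem:names} show that $T^{s_n}\to\mathrm{id}$.

\paragraph{Rank.}
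The rank is at most $r$ by construction. Suppose it is at most $r-1$. Apply the definition to the partitions $\cP_k$, with $k\to\infty$ and errors tending to zero. The atoms of $\cP_k$ have measure tending to zero, and hence so do the levels of the approximating towers and their complement. We obtain a sequence of towers $\cT$ with heights $H\to\infty$ and
\begin{equation}\label{eq:bigtower}
\liminf\mu(\cT)\ge1/(r-1),
\end{equation}
on which $\cP_1$ differs by $o(1)$ from a partition into unions of levels. Choose $n$ with $\sqrt{h_{n+r-1}h_{n+r}}\le H<\sqrt{h_{n+r}h_{n+r+1}}$. Then choose $H'$ with $h_{n+r-1}=o(H')$ and $H'=o(\min\{H,h_{n+r}\})$.

For $n\le a<n+r$, let $Z_a$ be the set of $x$ such that $x$ and $T^{h_a}x$ lie in different atoms of $\cP_1$, and put $D_a=\frac1{H'}\sum_{0\le s<H'}\one_{Z_a}\circ T^s$. Outside a set of measure $o(1)$,
\begin{equation}\label{eq:types}
D_a=o(1)\ \text{ on }E_a,\qquad D_a\ge r^{-r}\ \text{ on }E_b\quad(a<b<n+r).
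\end{equation}
The first claim holds because $\mu(Z_a\cap E_a)\to0$ and the height of $E_a$ is much greater than $H'$. For the second, note that inside $V_a$ the map $T^{h_a}$ sends level $i\ge2$ of a copy of $W_a$ to level $i-1$ of the next copy. Since $\pi_1$ is separating, a proportion at least $3/4-o(1)$ of the positions of $V_a$ belongs to $Z_a$. Copies of $V_a$ fill a proportion at least $r^{-(b-a)}-o(1)$ of $W_b$. Finally, for most points of $E_b$, complete copies of $W_b$ fill all but a proportion $o(1)$ of the next $H'$ steps.

Since $H'+h_a=o(H)$, the restriction of $D_a$ to $\cT$ is within $o(1)$ in $L^1$ of a function of the level. If $a>n$, the height of $E_a$ is much greater than $H$, so $E_a\cap\cT$ differs by $o(1)$ from a union of full columns of $\cT$. Pass to a subsequence along which all the measures $\mu(E_{n+j}\cap\cT)$, $0\le j<r$, converge.

Suppose the limit is positive for some $a=n+j>n$. Up to an error of measure $o(1)$, the set $E_a$ then meets all levels of $\cT$ in the same positive proportion. By \eqref{eq:types}, on all of $\cT$ outside a set of measure $o(1)$ we have $D_a=o(1)$, and $D_b\ge r^{-r}/2$ for $n\le b<a$. Using \eqref{eq:types} again, we get $\mu(E_b\cap\cT)\to0$ for every $b\ne a$.

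So in every case $\cT$ asymptotically avoids $r-1$ of the disjoint sets $E_n,\dots,E_{n+r-1}$. By \eqref{eq:measures},
\[
\limsup\mu(\cT)\le1-\frac{(r-1)^2}{r^2-r+1}=\frac r{r^2-r+1}<\frac1{r-1},
\]
which contradicts \eqref{eq:bigtower}.\qed

\begin{thebibliography}{99}
\bibitem{Adams} T. Adams, \emph{Genericity and rigidity for slow entropy transformations}, New York J. Math. 27 (2021), 393--416.
\bibitem{BKW} S. Banerjee, P. Kunde and D. Wei, \emph{Slow entropy of some combinatorial constructions}, Nonlinearity 36 (2023), no. 6, 2923. Theorem numbers refer to arXiv:2010.14472.
\bibitem{CRT} E. Cand\`es, J. Romberg and T. Tao, \emph{Robust uncertainty principles: exact signal reconstruction from highly incomplete frequency information}, IEEE Trans. Inform. Theory 52 (2006), 489--509.
\bibitem{Ch} R. V. Chacon, \emph{Weakly mixing transformations which are not strongly mixing}, Proc. Amer. Math. Soc. 22 (1969), 559--562.
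\bibitem{CK} V. Cyr and B. Kra, \emph{Realizing ergodic properties in zero entropy subshifts}, arXiv:1902.08645.
\bibitem{Fe} S. Ferenczi, \emph{Measure-theoretic complexity of ergodic systems}, Israel J. Math. 100 (1997), 189--207.
\bibitem{FeRank} S. Ferenczi, \emph{Systems of finite rank}, Colloq. Math. 73 (1997), 35--65.
\bibitem{JL} W. B. Johnson and J. Lindenstrauss, \emph{Extensions of Lipschitz mappings into a Hilbert space}, Contemp. Math. 26 (1984), 189--206.
\bibitem{Ka} A. Kanigowski, \emph{Slow entropy for some smooth flows on surfaces}, Israel J. Math. 226 (2018), 535--577.
\bibitem{KKW} A. Kanigowski, A. Katok and D. Wei, \emph{Survey on entropy-type invariants of sub-exponential growth in dynamical systems}, arXiv:2004.04655.
\bibitem{KT} A. Katok and J.-P. Thouvenot, \emph{Slow entropy type invariants and smooth realization of commuting measure-preserving transformations}, Ann. Inst. H. Poincar\'e Probab. Statist. 33 (1997), 323--338.
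\bibitem{Ki} M. D. Kirszbraun, \emph{\"Uber die zusammenziehende und Lipschitzsche Transformationen}, Fund. Math. 22 (1934), 77--108.
\bibitem{VVZ} A. M. Vershik, G. A. Veprev and P. B. Zatitskii, \emph{Dynamics of metrics in measure spaces and scaling entropy}, arXiv:2311.14550.
\bibitem{WV} Y. Wu and S. Verd\'u, \emph{R\'enyi information dimension: fundamental limits of almost lossless analog compression}, IEEE Trans. Inform. Theory 56 (2010), 3721--3748.
\end{thebibliography}

\end{document}
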